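\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,changepage}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
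\newcommand{\cB}{\mathcal{B}}

\title{Meeting the packing bound in matrix groups\\ with separating polynomials of linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blasiak, Cohn, Grochow, Pratt, and Umans (ITCS '25) obtain matrix multiplication algorithms from three subsets of $\GL_n$ that satisfy the triple product property and admit separating polynomials of low degree. At degree $O(q)$, the smallest of the three sets has size $O(q^{n^2/2})$. They constructed sets of size $q^{n^2/4-O(n)}$ in a unitary group and asked whether the exponent can approach $n^2/2$ in $\GL_n$.

We show that it can. We construct three subsets of $\SL_n(\Z)$, each of size at least $q^{n^2/2-2n^{3/2}}$, with exact separating polynomials of degree $O(q)$. A border version attains the same size in every special unitary group. Reduction modulo a prime shows that the groups $\SL_n(\F_p)$ meet the packing bound, which settles a challenge posed by the same authors (ITCS '23).

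Sets of size $q^{n^2/2-o(n)}$ would imply $\omega=2$. We do not reach that size, and we prove that two natural classes of constructions cannot: those built on a two-sided invariant polynomial, and exact constructions from integer matrices of moderate size.
\end{abstract}

\section{Introduction}

How many arithmetic operations does it take to multiply two $n\times n$ matrices? The answer has the form $n^{\omega+o(1)}$, and it is a long-standing conjecture that $\omega=2$. Strassen \cite{Str69} proved the first nontrivial bound on $\omega$, and the best bound we know of is the recent $\omega\le 9/4$ \cite{OAI26}.

Cohn and Umans \cite{CU03} proposed to bound $\omega$ by embedding matrix multiplication in a group algebra. Subsets $X,Y,Z$ of a group $G$ satisfy the \emph{triple product property} (TPP) if, for $x,x'\in X$, $y,y'\in Y$ and $z,z'\in Z$,\footnote{Replacing each set by the set of its inverses gives the other common form of the definition.}
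\[
x'y^{-1}y'z'^{-1}=xz^{-1}\quad\Longrightarrow\quad x=x',\ y=y',\ z=z'.
\]
For finite $G$ this forces $|X|\,|Y|\,|Z|\le |G|^{3/2}$. A sequence of groups \emph{meets the packing bound} if it has TPP triples with $|X|\,|Y|\,|Z|=|G|^{3/2-o(1)}$, and this is necessary for proving $\omega=2$ by their method. The real groups $\SL_n(\mathbb R)$ meet the analogous bound on dimensions, by means of the lower unitriangular, orthogonal, and upper unitriangular subgroups \cite[Theorem~6.1]{CU03}.

Blasiak, Cohn, Grochow, Pratt, and Umans \cite{BCGPU25} found a way to extract algorithms from such infinite groups. We use their definitions in the following equivalent form.

\begin{definition}
Finite sets $X,Y,Z\subseteq\GL_n(\C)$ form a \emph{TPP triple with separating polynomials of degree at most $s$} if there are polynomials $f_{x,z}$ of degree at most $s$ in the matrix entries such that
\begin{equation}\label{eq:sep}
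f_{x,z}(x'y^{-1}y'z'^{-1})=\delta_{x,x'}\,\delta_{y,y'}\,\delta_{z,z'}
\end{equation}
for all $x,x'\in X$, $y,y'\in Y$ and $z,z'\in Z$. For \emph{border-separating} polynomials, the group elements and the coefficients of $f_{x,z}$ are analytic functions of a small parameter $\eps>0$, and \eqref{eq:sep} is required up to an error $O(\eps)$.
\end{definition}

Condition \eqref{eq:sep} itself implies the TPP (for all small $\eps$, in the border case). For $n\ge3$ and $s\ge2$, either kind of triple gives \cite[Corollary~2.8]{BCGPU25}
\begin{equation}\label{eq:omega}
(|X|\,|Y|\,|Z|)^{\omega/3}\le s^{\binom n2(\omega-2)}\binom{s+n^2}{n^2}.
\end{equation}
Throughout, we think of $n$ as large but fixed while the degree grows, and constants in degree bounds may depend on $n$.

There is a packing bound in this setting too. Call a finite set \emph{$s$-independent} if every function on it is the restriction of a polynomial of degree at most $s$. For fixed $z$, the polynomials $g\mapsto f_{x,z}(gyz^{-1})$ show that $XY^{-1}$ is $s$-independent and has $|X|\,|Y|$ elements. The sets $YZ^{-1}$ and $XZ^{-1}$ behave in the same way, so
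\begin{equation}\label{eq:packing}
|X|\,|Y|,\quad |Y|\,|Z|,\quad |X|\,|Z|\ \le\ \binom{s+n^2}{n^2}.
\end{equation}
At degree $O(q)$, then, the best one can hope for is three sets of size about $q^{n^2/2}$. By \eqref{eq:omega}, size $q^{n^2/2-o(n)}$ would prove $\omega=2$.

The main construction of \cite[Theorem~3.1]{BCGPU25} has border-separating polynomials of degree $O(q)$ and sets of size $q^{n^2/4-O(n)}$ in the group $\SU_{n/2,n/2}$. Simple variations do somewhat better. Splitting the $n^2$ matrix entries among the three sets and working to first order in $\eps$ gives size $q^{\lfloor n^2/3\rfloor}$. Rebalancing the running example of \cite{BCGPU25} gives $|X|\,|Y|\,|Z|=q^{5n^2/4-O(n)}$. We know of no stronger earlier result. The first open problem listed in \cite[Section~4]{BCGPU25} asks for sets in $\GL_n$ whose exponent approaches $n^2/2$, at degree $q^{1+o(1)}$.

\subsection{First main contribution: half the dimension at linear degree}

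We solve this problem, and border rank turns out not to be needed.

\begin{maintheorem}[Theorem~\ref{thm:integer}, summarized]\label{thm:A}
For all $n$ and $q$ there are three subsets of $\SL_n(\Z)$, each of size at least $q^{n^2/2-2n^{3/2}}$, that satisfy the TPP and admit separating polynomials of degree $O(q)$.
\end{maintheorem}

By \eqref{eq:packing}, the leading term $n^2/2$ is optimal. It can also be reached inside the unitary groups, including the compact group $\SU_n$ and the group $\SU_{n/2,n/2}$ used in \cite{BCGPU25}.

\begin{maintheorem}[Theorem~\ref{thm:unitary}, summarized]\label{thm:B}
For all $a+b=n$ and all $q$ there are three $\eps$-parametrized subsets of $\SU_{a,b}$, each of size at least $q^{n^2/2-2n^{3/2}}$, that satisfy the TPP and admit border-separating polynomials of degree $O(q)$.
\end{maintheorem}

The construction of \cite{BCGPU25} uses about $\sqrt q$ values for each real coordinate. Theorem~\ref{thm:B} shows that nearly $q$ values can be afforded.

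\textbf{The obstacle.} We follow \cite{BCGPU25} in letting $X$ and $Z$ lie in subgroups, and in testing whether $y=y'$ with a polynomial invariant under those subgroups. In their examples the test is a squared distance. On a grid of side $q$ it takes about $q^2$ values, so one must either square the degree or halve the exponent of $|Y|$.

\textbf{Shared digits.} We take the two unitriangular groups and delete the $h$ diagonals nearest the main diagonal from each. This costs about $nh$ dimensions, and it creates an invariant for each position $(i,j)$ with $|i-j|\le h$. That invariant gives access to the inner product of row $i$ of $y^{-1}$ with column $j$ of $y'$. We write these rows and columns in a base $B$ with $2h+1$ digits, and make row $i$ share one vector of digits with column $j$. The earlier a digit is examined in its row, the later it is examined in its column. As a result, at the first digit where $y$ and $y'$ differ, the row and the column together have only $2h+2$ digits left. The inner product then takes at most $B^{2h+2}$ values, while each matrix entry carries almost $B^{2h+1}$. The exponent of $|Y|$ loses a fraction $1/(2h+2)$ instead of one half, and $h\approx\sqrt n$ balances the two losses.

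The positivity that makes the inner product nonzero comes from Behrend's sphere construction \cite{Beh46}. Integer constructions in a similar spirit were used by Hunter, Pohoata, Verstraete, and Zhang \cite{HPVZ26} to find large point-line induced matchings over prime fields. The order in which rows meet columns is that of a counterflow heat exchanger, in which two bodies cut into many parts almost swap their temperatures \cite{MP17,FR25}.

\subsection{Second main contribution: the packing bound in finite groups of Lie type}

In \cite{BCGPU23}, Blasiak, Cohn, Grochow, Pratt, and Umans proved that finite groups of Lie type cannot give $\omega=2$. They pointed out that no such groups were known even to meet the packing bound, and posed this as a challenge. Our integer construction survives reduction modulo a prime.

\begin{maintheorem}[Corollary~\ref{cor:finite}, summarized]\label{thm:C}
For each $n$ and all sufficiently large primes $p$, the group $\SL_n(\F_p)$ has three subsets of size at least $p^{n^2/2-2n^{3/2}}$ that satisfy the TPP. Any sequence of groups $\SL_n(\F_p)$ with $n\to\infty$ and $\log p/\log n\to\infty$ meets the packing bound.
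\end{maintheorem}

The condition $n\to\infty$ is necessary, by \cite[Section~3.1]{BCGPU23}.

\subsection{Third main contribution: barriers to the remaining improvement}

Our error term $2n^{3/2}$ is too large for \eqref{eq:omega} to give any bound on $\omega$. To obtain $\omega<3$ from \eqref{eq:omega} as $s\to\infty$, the exponent of $|X|\,|Y|\,|Z|$ must exceed $3n^2/2-n/2$. For sets of equal size, this means an error term below $n/6$. We show that two classes of constructions cannot cross this threshold.

\begin{maintheorem}[Theorems~\ref{thm:invariant} and~\ref{thm:height}, summarized]\label{thm:D}
A TPP triple with (border-)separating polynomials of degree at most $s$ satisfies
\[
|X|\,|Y|\,|Z|\le s^{3n^2/2-n/2+o(1)}
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] some polynomial of degree at most $s$, invariant under subgroups containing $X$ and $Z$ acting on the left and right, separates $I$ from the rest of $Y^{-1}Y$;
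\item[(ii)] the separating polynomials are exact, and $X,Y,Z\subseteq\SL_n(\Z)$ have entries bounded by $\exp(s^{o(1)})$.
\end{enumerate}
\end{maintheorem}

The polynomial in (i) is one of the hypotheses of \cite[Lemma~2.11]{BCGPU25}, the main design tool of that paper. So no application of that lemma can produce sets of size $q^{n^2/2-o(n)}$ at degree $q^{1+o(1)}$. Part (ii) assumes nothing about the form of the polynomials; it carries the quasirandomness barrier of \cite{BCGPU23} over to the integers. The construction behind Theorem~\ref{thm:A} belongs to both classes.

\subsection{Paper outline}

Section~\ref{sec:digits} contains the combinatorial core, which involves no group theory. Section~\ref{sec:integer} proves Theorems~\ref{thm:A} and~\ref{thm:C}, and Section~\ref{sec:unitary} proves Theorem~\ref{thm:B}. The barriers are in Section~\ref{sec:barriers}, with one lemma deferred to Appendix~\ref{sec:appendix}. Section~\ref{sec:conclusion} lists what remains open.

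\section{Rows and columns with few inner products}\label{sec:digits}

Fix $n\ge2$ and $0\le h\le n-2$. For a vector $v$, we write $v[l]$ for its $l$th coordinate and $|v|$ for its Euclidean norm. Let
\[
\Lambda=\{(i,j): 1\le i\le n-h-1,\ j\ge1,\ |i-j|\le h\}.
\]

\begin{definition}
Let $B$ and $M$ be positive integers. A \emph{digit array} $u$ consists of vectors $u_{ij}\in\{0,\dots,M-1\}^n$ for $(i,j)\in\Lambda$, with $u_{ij}[l]=0$ whenever $l\le i+h$. We set $u_{ij}=0$ for $(i,j)\notin\Lambda$. The \emph{rows} and \emph{columns} of $u$ are the integer vectors
\[
r_i=\sum_j B^{h+i-j}u_{ij}\qquad\text{and}\qquad c_j=\sum_i B^{h+j-i}u_{ij}\qquad(1\le i,j\le n).
\]
\end{definition}

The vector $r_i$ is supported on the coordinates $l>i+h$, and $c_j$ is supported on the coordinates $l>j$. Primes will mark objects built from a second array $u'$.

\bigskip\hrule
\begin{adjustwidth}{.2in}{.2in}
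\subsection*{\centering Example: one and three diagonals}
If $h=0$, then $r_i=c_i=u_{ii}$. When $u_{ii}$ and $u'_{ii}$ lie on a common sphere about the origin, $r_i\cdot(c_i-c_i')=|u_{ii}-u'_{ii}|^2/2$. Entries of size $B$ lead to about $B^2$ values.

If $h=1$, then
\[
r_i=B^2u_{i,i-1}+Bu_{ii}+u_{i,i+1},\qquad c_j=B^2u_{j-1,j}+Bu_{jj}+u_{j+1,j}.
\]
The digit $u_{i,i-1}$ comes first in its row and last in its column, and the reverse holds for $u_{i,i+1}$. Counting from any digit onward, its row and column have $3+1$, $2+2$, or $1+3$ digits. Entries of size $B^3$ will lead to about $B^4$ values.
\end{adjustwidth}
\medskip\hrule\bigskip

The size of our middle set is governed by
\[
e(n,h)=\frac{n^2}2-\frac{n^2}{4h+4}-\frac{9nh}4-2n
\qquad\text{and}\qquad
\beta(n,h)=(32\sqrt n)^{-(h+1)n^2}.
\]

\begin{lemma}\label{lem:digits}
For each positive integer $q$ there are $B$, $M$, and a set $\cU$ of at least $\beta(n,h)\,q^{e(n,h)}$ digit arrays, whose rows and columns have entries less than $q$, with the following property. Let $u,u'\in\cU$, and let $1\le i,j\le n$ with $|i-j|\le h$. Suppose that
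\begin{equation}\label{eq:agree}
u_{ik}=u'_{ik}\ \text{ for all }k<j\qquad\text{and}\qquad u_{kj}=u'_{kj}\ \text{ for all }k<i.
\end{equation}
Then $v=u'_{ij}-u_{ij}$ satisfies $B^{2h}|v|^2\le q/64$ and
\begin{equation}\label{eq:test}
\Bigl|\,r_i\cdot(c_j-c'_j)-\tfrac12B^{2h}|v|^2\Bigr|\le\tfrac18B^{2h}\bigl(1+|v|^2\bigr).
\end{equation}
In particular, if $v\ne0$, then $r_i\cdot(c_j-c_j')\in\{1,\dots,q-1\}$.
\end{lemma}

\begin{proof}
Let $\theta=q^{1/(2h+2)}$. If $\theta\le32\sqrt n$, then $\beta(n,h)q^{e(n,h)}\le1$, and we take $B=M=1$ and $\cU=\{0\}$. Otherwise let
\[
B=\lfloor\theta\rfloor\qquad\text{and}\qquad M=\lfloor B/(8\sqrt n)\rfloor\ge\theta/(32\sqrt n).
\]
All rows and columns have entries less than $B^{2h+1}\le q$. Also $B^{2h}|v|^2\le B^{2h}nM^2\le q/64$. If $(i,j)\notin\Lambda$, then $r_i=0$ and $v=0$, so there is nothing more to prove for that pair.

\medskip\noindent\textbf{Step 1: choosing $\cU$.}
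Fix $(i,j)\in\Lambda$ and put $d=u_{ij}$. We split the row and the column at this digit:
\[
B^{-(h+i-j)}r_i=\rho^++d+\rho^-,\qquad B^{-(h+j-i)}c_j=\gamma^++d+\gamma^-,
\]
where
\[
\rho^+=\sum_{k<j}B^{j-k}u_{ik},\quad \rho^-=\sum_{k>j}B^{j-k}u_{ik},\quad
\gamma^+=\sum_{k<i}B^{i-k}u_{kj},\quad \gamma^-=\sum_{k>i}B^{i-k}u_{kj}.
\]
The entries of $\rho^-$ and $\gamma^-$ lie in $[0,M/B]$. Hence any such vector, and the difference of any two, has norm at most $\sqrt n\,M/B\le1/8$. Define
\[
\kappa_{ij}(u)=\rho^+\cdot(d+\gamma^-)+\tfrac12|d|^2+d\cdot\gamma^-.
\]
Let $f=h+j-i$, so $0\le f\le2h$. The entries of $\rho^++d$ are at most $2MB^f$, and those of $d+\gamma^-$ are at most $M$. Therefore
\[
0\le\kappa_{ij}(u)\le(\rho^++d)\cdot(d+\gamma^-)\le2nM^2B^f\le B^{f+2}/32,
\]
and $\lfloor16\kappa_{ij}(u)\rfloor$ takes at most $B^{f+2}$ values. Let $\cU$ be a largest set of arrays on which $\lfloor16\kappa_{ij}\rfloor$ is constant for every $(i,j)\in\Lambda$.

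\medskip\noindent\textbf{Step 2: the size of $\cU$.}
There are $M^N$ arrays, where $N=\sum_{(i,j)\in\Lambda}(n-h-i)$. Each $i$ occurs with $2h+1$ values of $j$, except that $h+1-i$ of them are missing when $i\le h$. Thus
\[
(2h+1)\binom{n-h}2-\frac{nh(h+1)}2\le N\le(h+1)n^2.
\]
The arrays fall into at most $B^P$ classes, where
\[
P=n\sum_{f=0}^{2h}(f+2)=n(2h+1)(h+2)\le n(2h+2)\bigl(h+\tfrac32\bigr).
\]
So $|\cU|\ge M^NB^{-P}\ge\beta(n,h)\,\theta^{N-P}$. Using $n^2/2-nh-n/2\le\binom{n-h}2\le n^2/2$, we get
\[
\frac{N-P}{2h+2}\ge\binom{n-h}2-\frac{n^2}{4h+4}-\frac{nh}4-n\Bigl(h+\frac32\Bigr)\ge e(n,h).
\]

\medskip\noindent\textbf{Step 3: the inner product.}
By \eqref{eq:agree}, the arrays $u$ and $u'$ have the same $\rho^+$ and the same $\gamma^+$. With $v=d'-d$, this gives
\[
B^{-2h}\,r_i\cdot(c_j-c_j')=(\rho^++d+\rho^-)\cdot(d+\gamma^--d'-\gamma'^-).
\]
Now substitute
\[
d\cdot(d-d')=\tfrac12\bigl(|d|^2-|d'|^2+|v|^2\bigr),\qquad
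d\cdot(\gamma^--\gamma'^-)=d\cdot\gamma^--d'\cdot\gamma'^-+v\cdot\gamma'^-.
\]
The result is
\[
B^{-2h}\,r_i\cdot(c_j-c_j')=\tfrac12|v|^2+\bigl(\kappa_{ij}(u)-\kappa_{ij}(u')\bigr)+v\cdot(\gamma'^--\rho^-)+\rho^-\cdot(\gamma^--\gamma'^-).
\]
The last three terms have absolute values at most $1/16$, $|v|/8$, and $1/64$. Since $v$ is an integer vector, $|v|\le|v|^2$, and \eqref{eq:test} follows. If $v\neq0$, then \eqref{eq:test} puts the integer $r_i\cdot(c_j-c_j')$ between $\frac14B^{2h}|v|^2$ and $\frac34B^{2h}|v|^2<q$.
\end{proof}

Our usual choice of $h$ will be $h_n=\lceil\sqrt n/3\rceil-1$. For $n>16$ it gives
\begin{equation}\label{eq:hn}
\binom{n-h_n}2\ \ge\ e(n,h_n)\ \ge\ \frac{n^2}2-\frac32n^{3/2}-2n\ >\ \frac{n^2}2-2n^{3/2}\ >\ 0.
\end{equation}
For $n\le16$ the exponent $n^2/2-2n^{3/2}$ is not positive, and singletons give the sizes claimed in Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C}.

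\section{Separating polynomials of degree $O(q)$ in $\SL_n(\Z)$}\label{sec:integer}

\begin{theorem}\label{thm:integer}
Let $0\le h\le n-2$ and $q\ge2$. There are sets $X,Y,Z\subseteq\SL_n(\Z)$, with entries bounded by $q^{O_n(1)}$ and with
\[
|X|=|Z|=q^{\binom{n-h}2},\qquad |Y|\ge\beta(n,h)\,q^{e(n,h)},
\]
that satisfy the TPP and admit separating polynomials of degree at most $n^3q$.
\end{theorem}

Theorem~\ref{thm:A} follows from \eqref{eq:hn}. Take $h=h_n$ and replace $q$ by $Cq$, where $C$ depends only on $n$ and is large enough to absorb $\beta(n,h_n)$.

\subsection{Two subgroups and their invariants}

Let $L_h$ be the group of lower unitriangular matrices $x$ with $x_{ij}=0$ for $0<i-j\le h$, and let $U_h$ be its transpose. Each has $\binom{n-h}2$ free entries. For $1\le i,j\le n$, put $m=\min(i,j)-1$, and let $\mu_{ij}(g)$ be the minor of $g$ with rows $\{1,\dots,m,i\}$ and columns $\{1,\dots,m,j\}$. Note that $\mu_{ij}(I)=\delta_{ij}$.

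\begin{lemma}\label{lem:minors}
Over any commutative ring, let $x\in L_h$ and $z\in U_h$.
\begin{enumerate}
\item[(a)] If $|i-j|\le h$, then $\mu_{ij}(xgz)=\mu_{ij}(g)$ for every matrix $g$.
\item[(b)] The minor $\mu_{ij}(xz)$ equals $x_{ij}$ if $i>j$, and equals $z_{ij}$ if $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R=\{1,\dots,m,i\}$. Since $i-h-1\le m$, each row of $x$ indexed by $R$ is supported on $R$. So the rows of $xg$ indexed by $R$ come from those of $g$ by a unitriangular transformation, which preserves the minor. The same argument applies to the columns and $z$.

(b) If $i>j$, the minor uses the first $j$ columns, so $\mu_{ij}(xz)=\mu_{ij}(x)$. The relevant submatrix of $x$ is lower triangular with diagonal $1,\dots,1,x_{ij}$. The case $i<j$ is the transpose.
\end{proof}

\subsection{The middle set}

Let $\cU$ be as in Lemma~\ref{lem:digits}, and let $u\in\cU$. Let $b$ be the lower unitriangular matrix for which $b-I$ has columns $c_1,\dots,c_n$. Let $a\in U_h$ be the matrix with $a_{il}=(r_i^{T}b)[l]$ for $l>i+h$. We define
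\[
y(u)=ba^{-1}\in\SL_n(\Z).
\]
Row $i$ of $a$ differs from $r_i^Tb$ only in positions $l\le i+h$. Right multiplication by the lower triangular matrix $b^{-1}$ keeps a row vector supported on those positions. Since $y(u)^{-1}=ab^{-1}$, we conclude that
\begin{equation}\label{eq:rows}
\bigl(y(u)^{-1}\bigr)_{il}=r_i[l]\qquad\text{for all }l>i+h.
\end{equation}

\begin{lemma}\label{lem:detect}
If $u,u'\in\cU$ are distinct, then for some $i,j$ with $|i-j|\le h$,
\[
\delta_{ij}-\mu_{ij}\bigl(y(u)^{-1}y(u')\bigr)\in\{1,\dots,q-1\}.
\]
\end{lemma}

\begin{proof}
Among the pairs with $u_{ij}\ne u'_{ij}$, choose $j$ minimal and then $i$ minimal. Then \eqref{eq:agree} holds, and $c_k=c'_k$ for all $k<j$. Write $w=y(u)^{-1}=ab^{-1}$. Since $a'\in U_h$, Lemma~\ref{lem:minors}(a) gives
\[
\mu_{ij}\bigl(y(u)^{-1}y(u')\bigr)=\mu_{ij}(wb'a'^{-1})=\mu_{ij}(wb'),\qquad\text{where } wb'=a+w(b'-b).
\]
The first $j-1$ columns of $b'-b$ vanish, so the first $m$ columns of $wb'$ are those of the upper unitriangular matrix $a$. The submatrix defining $\mu_{ij}(wb')$ is therefore upper triangular, with diagonal $1,\dots,1,(wb')_{ij}$. Moreover $a_{ij}=\delta_{ij}$, because $|i-j|\le h$. Hence
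\[
\mu_{ij}(wb')=\delta_{ij}+\sum_l w_{il}\,(c'_j-c_j)[l].
\]
Only digits $u_{kj}$ with $k\ge i$ contribute to $c'_j-c_j$, so this vector is supported on $l>i+h$. By \eqref{eq:rows}, the sum equals $r_i\cdot(c'_j-c_j)$, and Lemma~\ref{lem:digits} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integer}}

Let $Y=\{y(u):u\in\cU\}$. By Lemma~\ref{lem:detect}, $|Y|=|\cU|$. Let $X$ consist of the matrices in $L_h$ whose free entries lie in $\{0,\dots,q-1\}$. Let $Z$ consist of the inverses of the matrices in $U_h$ whose free entries lie in $\{0,\dots,q-1\}$. All entries are bounded by $q^{O_n(1)}$.

The polynomial
\[
p_0(g)=\prod_{|i-j|\le h}\ \prod_{t=1}^{q-1}\Bigl(1-\frac{\delta_{ij}-\mu_{ij}(g)}t\Bigr)
\]
is invariant under $L_h$ on the left and $U_h$ on the right. It equals $1$ at $I$, and by Lemma~\ref{lem:detect} it vanishes at $y^{-1}y'$ for distinct $y,y'\in Y$. For $t\in\{0,\dots,q-1\}$, let $\ell_t$ be the univariate polynomial of degree $q-1$ that is $1$ at $t$ and $0$ on the rest of that set. Define
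\[
f_{x,z}(g)=p_0(g)\prod_{i-j>h}\ell_{x_{ij}}\bigl(\mu_{ij}(g)\bigr)\prod_{j-i>h}\ell_{(z^{-1})_{ij}}\bigl(\mu_{ij}(g)\bigr).
\]
Each of the $n^2$ minors has degree at most $n$ and is substituted into a polynomial of degree $q-1$. So $\deg f_{x,z}\le n^3q$.

Let $g=x'y^{-1}y'z'^{-1}$. If $y\ne y'$, then $p_0(g)=p_0(y^{-1}y')=0$. If $y=y'$, then $p_0(g)=1$ and $g=x'z'^{-1}$. By Lemma~\ref{lem:minors}(b), the remaining factors then multiply to $\delta_{x,x'}\delta_{z,z'}$. This proves \eqref{eq:sep}. \qed

\subsection{Reduction modulo a prime}

\begin{corollary}\label{cor:finite}
For every prime $p$ and $0\le h\le n-2$, there is a set $Y\subseteq\SL_n(\F_p)$ with $|Y|\ge\beta(n,h)\,p^{e(n,h)}$ such that $L_h(\F_p)$, $Y$, $U_h(\F_p)$ satisfy the TPP.
\end{corollary}

\begin{proof}
Take $q=p$ and reduce the matrices $y(u)$ modulo $p$. By Lemma~\ref{lem:detect}, they remain distinct. Suppose $x'y(u)^{-1}y(u')z'^{-1}=xz^{-1}$ over $\F_p$. By Lemma~\ref{lem:minors}(a), $\mu_{ij}(y(u)^{-1}y(u'))\equiv\delta_{ij}\pmod p$ whenever $|i-j|\le h$. Lemma~\ref{lem:detect} then forces $u=u'$. Now $x^{-1}x'=z^{-1}z'$ lies in $L_h\cap U_h=\{I\}$.
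\end{proof}

The first statement of Theorem~\ref{thm:C} follows from \eqref{eq:hn}, whose strict inequality absorbs $\beta(n,h_n)$ when $p$ is large. For the second, let $h\to\infty$ slowly enough that $h=o(n)$ and $h\log n=o(\log p)$. Then $e(n,h)=(1/2-o(1))n^2$ and $\beta(n,h)=p^{-o(n^2)}$, so all three sets have size $|\SL_n(\F_p)|^{1/2-o(1)}$.

\section{The construction in unitary groups}\label{sec:unitary}

Let $Q=\diag(\sigma_1,\dots,\sigma_n)$ with each $\sigma_k=\pm1$, and let $G=\{g\in\SL_n(\C):g^*Qg=Q\}$. This is $\SU_{a,b}$, where $(a,b)$ is the signature of $Q$. We write $\iu=\sqrt{-1}$.

A compact group has no nontrivial unipotent subgroups. So here we follow \cite{BCGPU25} in working with exponentials of Lie algebra elements, and we use skew-symmetric and symmetric matrices in place of lower and upper triangular ones.

\begin{theorem}\label{thm:unitary}
Let $0\le h\le n-2$ and $q\ge2$. There are $\eps$-parametrized subsets $X,Y,Z$ of $G$ with
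\[
|X|=q^{\binom n2},\qquad |Y|\ge\beta(n,h)\,q^{e(n,h)},\qquad |Z|=q^{\binom{n-h}2}
\]
that satisfy the TPP and admit border-separating polynomials of degree at most $3n^2q$.
\end{theorem}

Theorem~\ref{thm:B} follows from this in the same way that Theorem~\ref{thm:A} follows from Theorem~\ref{thm:integer}.

\begin{proof}
In this proof, $K$ always denotes a real skew-symmetric matrix, and $S$ a real symmetric matrix with $S_{ij}=0$ for $|i-j|\le h$. Then $QK$ and $\iu QS$ lie in the Lie algebra of $G$. Define
\begin{align*}
X&=\{\exp(\eps QK_1): \text{the entries of $K_1$ below the diagonal lie in }\{0,\dots,q-1\}\},\\
Y&=\{\exp(\eps QK(u))\exp(\eps\iu QS(u)):u\in\cU\},\\
Z&=\{\exp(-\eps\iu QS_1): \text{the entries of $S_1$ lie in }\{0,\dots,q-1\}\}.
\end{align*}
Here $\cU$ comes from Lemma~\ref{lem:digits}, and
\[
K(u)_{kj}=c_j[k]\ \text{ for }k>j,\qquad S(u)_{ik}=\sigma_kr_i[k]\ \text{ for }k>i.
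\]

\medskip\noindent\textbf{Step 1: extracting a commutator.}
A general element of $XY^{-1}YZ^{-1}$ is
\[
g=e^{\eps\xi_1}e^{-\eps\zeta}e^{-\eps\xi}e^{\eps\xi'}e^{\eps\zeta'}e^{\eps\zeta_1},
\]
where $\xi_1,\xi,\xi'$ are $Q$ times $K_1,K(u),K(u')$, and $\zeta_1,\zeta,\zeta'$ are $\iu Q$ times $S_1,S(u),S(u')$. Write the six factors in order as $e^{\eps W_1},\dots,e^{\eps W_6}$. Put $\xi_*=\xi_1-\xi+\xi'$, $\zeta_*=\zeta_1-\zeta+\zeta'$, and $W=\xi_*+\zeta_*$. Then
\[
A:=\frac{g-I}\eps=W+\frac\eps2\Bigl(W^2+\sum_{k<l}[W_k,W_l]\Bigr)+O(\eps^2).
\]
The map $N\mapsto-QN^TQ$ is a $\C$-linear involutive automorphism of the Lie algebra of all $n\times n$ matrices. It fixes each $\xi$ and negates each $\zeta$. Let $\pi(N)=(N+QN^TQ)/2$ be the projection onto its $-1$ eigenspace. Then $\pi$ kills the bracket of two $\xi$'s or of two $\zeta$'s, and it fixes the mixed brackets. The only $\zeta$ that stands to the left of a $\xi$ is $W_2=-\zeta$, so
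\[
\pi\Bigl(\sum_{k<l}[W_k,W_l]\Bigr)=[\xi_*,\zeta_*]+2[\xi'-\xi,\zeta].
\]
Consider the matrix of quadratic polynomials in the entries of $g$
\[
\Theta=Q\,\pi\Bigl(\frac A\eps-\frac{A^2}2-\frac12\bigl[A-\pi(A),\pi(A)\bigr]\Bigr).
\]
Since $\pi(W)=\zeta_*$, the formulas above give $\Theta=Q\zeta_*/\eps+Q[\xi'-\xi,\zeta]+O(\eps)$. The entries of $Q\zeta_*$ with $|i-j|\le h$ are zero. Let $S=S(u)$ and $D=K(u')-K(u)$. Then $Q[\xi'-\xi,\zeta]=\iu(DQS-SQD)$ and $(DQS)^T=-SQD$. So for $|i-j|\le h$,
\begin{equation}\label{eq:theta}
\Theta_{ij}=\iu\,T_{ij}+O(\eps),\qquad\text{where } T_{ij}=-(SQD)_{ij}-(SQD)_{ji}.
\end{equation}

\medskip\noindent\textbf{Step 2: detecting $u\ne u'$.}
If $u=u'$, then every $T_{ij}$ is zero. Otherwise choose $(i,j)$ with $u_{ij}\ne u'_{ij}$ and $i+j$ minimal. We claim that $D_{kj}=0$ for all $k\le i+h$. This is clear for $k=j$. For $j<k\le i+h$, the entry $D_{kj}=(c'_j-c_j)[k]$ involves only digits in positions $(l,j)$ with $l<k-h\le i$. For $k<j$, the entry $D_{kj}=-(c'_k-c_k)[j]$ involves only digits in positions $(l,k)$ with $l<j-h\le i$. In both cases the index sum is less than $i+j$, so the digits agree. This proves the claim, and therefore
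\[
(SQD)_{ij}=\sum_{k>i+h}S_{ik}\sigma_kD_{kj}=r_i\cdot(c'_j-c_j).
\]
The argument used only $|i-j|\le h$ and the minimality of $i+j$, so it also applies to $(j,i)$. Thus
\[
T_{ij}=r_i\cdot(c_j-c'_j)+r_j\cdot(c_i-c_i').
\]
Condition \eqref{eq:agree} holds at both $(i,j)$ and $(j,i)$. Let $V=|u'_{ij}-u_{ij}|^2+|u'_{ji}-u_{ji}|^2\ge1$. Adding the two instances of \eqref{eq:test} gives
\[
\bigl|T_{ij}-\tfrac12B^{2h}V\bigr|\le\tfrac18B^{2h}(2+V)\le\tfrac38B^{2h}V.
\]
As $B^{2h}V\le q/32$, the integer $T_{ij}$ lies in $\{1,\dots,q-1\}$.

\medskip\noindent\textbf{Step 3: the polynomials.}
By \eqref{eq:theta} and Step~2,
\[
p_0=\prod_{|i-j|\le h}\ \prod_{t=1}^{q-1}\Bigl(1-\frac{\Theta_{ij}}{\iu\,t}\Bigr)=\delta_{u,u'}+O(\eps).
\]
The entries of $Q(A-\pi(A))$ and $-\iu Q\pi(A)$ are affine functions of $g$, and they always stay bounded as $\eps\to0$. When $u=u'$, these matrices are $K_1+O(\eps)$ and $S_1+O(\eps)$. To define $f_{x,z}$, multiply $p_0$ by one factor for each free entry of $K_1$ and $S_1$. The factor is $\ell_t$ applied to the corresponding affine function, where $t$ is the value of that entry for $x$ or $z$. The product has degree at most $3n^2q$ and satisfies \eqref{eq:sep} up to $O(\eps)$. In particular, different parameters give different group elements for small $\eps$, so the sets have the stated sizes.
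\end{proof}

\section{Barriers at the threshold for $\omega<3$}\label{sec:barriers}

\subsection{Constructions from an invariant polynomial}

The idea is that a large $Y$ requires many invariants, while a large supply of invariants leaves little room for $X$ and $Z$.

\begin{theorem}\label{thm:invariant}
Let $X,Y,Z\subseteq\GL_n(\C)$ be a TPP triple with separating polynomials of degree at most $s$. Suppose there are subgroups $G_X\supseteq X$ and $G_Z\supseteq Z$, and a polynomial $p_0$ of degree at most $s$, such that $p_0(xgz)=p_0(g)$ for all $x\in G_X$, $z\in G_Z$ and all $g$, and $p_0(y^{-1}y')=\delta_{y,y'}$ for all $y,y'\in Y$. Then
\[
|X|\,|Y|\,|Z|\le(s+1)^{\binom n2}\binom{2s+n^2}{n^2}=O_n\bigl(s^{3n^2/2-n/2}\bigr).
\]
The same holds in the border setting, where $p_0$ and the subgroups may depend on $\eps$ and $p_0(y^{-1}y')=\delta_{y,y'}+O(\eps)$.
\end{theorem}

\begin{proof}
We use only that the square matrices $\bigl(p_0(y^{-1}y')\bigr)$ and $\bigl(f_{x,z}(x'z'^{-1})\bigr)$ are invertible. In the border case this is true for a small fixed $\eps$. Let $\Inv$ be the space of polynomials of degree at most $s$ that are invariant under $G_X$ on the left and $G_Z$ on the right.

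First we show that
\begin{equation}\label{eq:XZ}
|X|\,|Z|\dim\Inv\le\binom{2s+n^2}{n^2}.
\end{equation}
Suppose $\sum_{x,z}f_{x,z}\,\psi_{x,z}=0$ with all $\psi_{x,z}\in\Inv$. Evaluating at $x'gz'^{-1}$ gives
\[
\sum_{x,z}f_{x,z}(x'gz'^{-1})\,\psi_{x,z}(g)=0\qquad\text{for all }x'\in X,\ z'\in Z.
\]
The matrix of this linear system is invertible for all $g$ near $I$. So each $\psi_{x,z}$ vanishes on an open set, and is zero. Thus $\Inv^{X\times Z}$ embeds in the polynomials of degree at most $2s$, which proves \eqref{eq:XZ}.

Next we show that
\begin{equation}\label{eq:Y}
|Y|\le(s+1)^{\binom n2}\dim\Inv.
\end{equation}
Let $\rho_\lambda$ run over the irreducible polynomial representations of $\GL_n(\C)$ with $|\lambda|\le s$. Their matrix entries form a basis of the polynomials of degree at most $s$. By Weyl's formula \cite[Section~15.3]{FH91},
\[
\dim\rho_\lambda=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}\le(s+1)^{\binom n2}.
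\]
Write $p_0(g)=\sum_\lambda\Tr(F_\lambda\rho_\lambda(g))$. The matrices $F_\lambda$ are unique, so invariance gives $\rho_\lambda(z)F_\lambda=F_\lambda=F_\lambda\rho_\lambda(x)$ for $x\in G_X$ and $z\in G_Z$. Let $m_\lambda$ be the rank of $F_\lambda$. Write $F_\lambda=\sum_{k=1}^{m_\lambda}v_{\lambda,k}\varphi_{\lambda,k}$, where the $v_{\lambda,k}$ form a basis of its column space and the $\varphi_{\lambda,k}$ a basis of its row space. Each $v_{\lambda,k}$ is fixed by $G_Z$, and each $\varphi_{\lambda,k}$ by $G_X$. The functions $g\mapsto\varphi_{\lambda,k}\rho_\lambda(g)v_{\lambda,k}$ are therefore linearly independent elements of $\Inv$, so $\sum_\lambda m_\lambda\le\dim\Inv$. On the other hand,
\[
p_0(y^{-1}y')=\sum_{\lambda,k}\bigl(\varphi_{\lambda,k}\rho_\lambda(y)^{-1}\bigr)\bigl(\rho_\lambda(y')v_{\lambda,k}\bigr)
\]
shows that the matrix $\bigl(p_0(y^{-1}y')\bigr)$ has rank at most $\sum_\lambda m_\lambda\dim\rho_\lambda$. This proves \eqref{eq:Y}, and the theorem follows by combining it with \eqref{eq:XZ}.
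\end{proof}

\subsection{Constructions from integer matrices}

We now allow arbitrary separating polynomials, with complex coefficients of any size, and restrict the sets instead.

\begin{theorem}\label{thm:height}
Let $n\ge2$, $s\ge1$, and $H\ge2$. Let $X,Y,Z\subseteq\SL_n(\Z)$ be a TPP triple with separating polynomials of degree at most $s$, and suppose that all matrix entries have absolute value at most $H$. Then
\[
|X|\,|Y|\,|Z|=O_n\bigl((\log H)^{n^2}s^{3n^2/2-n/2}\bigr).
\]
\end{theorem}

We will reduce modulo a prime $p$ comparable to $s$ and then use quasirandomness, as \cite{BCGPU23} does for finite groups. We need two published facts.
\begin{itemize}
\item Gowers \cite{Gow08}: suppose every nontrivial irreducible complex representation of a finite group $\Gamma$ has dimension at least $d$. If $\cA,\cB,\mathcal C\subseteq\Gamma$ and $\cA\cB\cap\mathcal C=\emptyset$, then $|\cA|\,|\cB|\,|\mathcal C|\le|\Gamma|^3/d$.
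\item Landazuri and Seitz \cite{LS74}: for $\Gamma=\SL_n(\F_p)$ with $p\ge5$, one can take $d=(p^{n-1}-1)/2$.
\end{itemize}
The next lemma says that an $s$-independent set cannot collapse modulo many primes. It is an instance of the determinant method of Bombieri--Pila and Heath-Brown \cite{BP89,HB02}, and is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:det}
Let $\cA\subseteq\Z^m$ be a nonempty $s$-independent set with entries of absolute value at most $R\ge1$, and let $t$ be a positive integer. The primes $p$ with $|\cA\bmod p|<|\cA|/(2t^m)$ satisfy
\[
\sum_p\log p\le\frac{2(\log|\cA|+s\log R)}t.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
All implied constants depend only on $n$. If $|Y|=1$, the result follows from \eqref{eq:packing}. Otherwise split $Y$ into disjoint sets $Y_1$ and $Y_2$, each of size at least $|Y|/3$. Put $\cA=XY_1^{-1}$ and $\cB=Y_2Z^{-1}$. These sets are $s$-independent, their entries are at most $n!\,H^n$, and the logarithms of their sizes are $O(s)$.

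By Chebyshev's estimate and Bertrand's postulate, the sum of $\log p$ over the primes in $(4ns,8ns]$ is $\Omega(s)$. So Lemma~\ref{lem:det}, with a sufficiently large $t=O(\log H)$, provides a prime $p$ in this range such that
\begin{equation}\label{eq:nocollapse}
|\cA\bmod p|\ge\frac{|\cA|}{2t^{n^2}}\qquad\text{and}\qquad|\cB\bmod p|\ge\frac{|\cB|}{2t^{n^2}}.
\end{equation}

Fix $x\in X$ and $z\in Z$. The polynomial $f_{x,z}$ vanishes on $\cA\cB$ and is $1$ at $xz^{-1}$. These are linear conditions with rational coefficients. Hence some integer polynomial $F$ of degree at most $s$ vanishes on $\cA\cB$ but not at $xz^{-1}$. Choose $F$ so that the power of $p$ dividing $F(xz^{-1})$ is as small as possible. Then $\det-1$ does not divide $F$ modulo $p$. Otherwise we could write $F=(\det-1)F_1+pF_2$ with integer polynomials $F_1,F_2$ and $\deg F_2\le s$, and $F_2$ would contradict the choice of $F$.

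The polynomial $\det-1$ is absolutely irreducible. So its common zeros with $F$ in characteristic $p$ form an algebraic set of dimension at most $n^2-2$ and, by B\'ezout's theorem, of degree at most $ns$. Such a set has at most $ns\,p^{n^2-2}$ points over $\F_p$ \cite{LR15}. The group $\Gamma=\SL_n(\F_p)$ has at least $p^{n^2-1}/2$ elements, and $p>4ns$. Therefore $F$ is nonzero on a set $\mathcal C$ containing at least half of $\Gamma$.

Modulo $p$, the product set $\cA\cB$ misses $\mathcal C$. The two facts above give
\[
|\cA\bmod p|\,|\cB\bmod p|=O\bigl(p^{2(n^2-1)-(n-1)}\bigr).
\]
With \eqref{eq:nocollapse}, this yields $|X|\,|Y|^2|Z|=O(t^{2n^2}s^{2n^2-n-1})$. Multiplying by $|X|\,|Z|=O(s^{n^2})$ and taking square roots completes the proof.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}

For sets of equal size with separating polynomials of degree $O(q)$, the best exponent is now known to be $(1/2-o(1))n^2$. Within either class of Theorem~\ref{thm:D}, it lies between $n^2/2-2n^{3/2}$ and $n^2/2-n/6$. We obtain no new bound on $\omega$, and the question of whether size $q^{n^2/2-o(n)}$ is possible in full generality remains open. Here are some more specific questions.

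\begin{itemize}
\item Can the error term $O(n^{3/2})$ be reduced to $O(n)$? In our construction it is the sum of losses of order $nh$ and $n^2/h$, so no choice of $h$ does better. We have no superlinear lower bound.

\item Does the conclusion of Theorem~\ref{thm:D} hold with no extra hypothesis? A counterexample would have to avoid both invariant polynomials and exact integer constructions of moderate size. Border constructions that are only approximately invariant, such as the one in Section~\ref{sec:unitary}, are not covered by either barrier.

\item Do the groups $\SL_n(\F_p)$ meet the packing bound when $p$ is fixed? Our digits require $p$ to grow faster than every power of $n$. It would also be interesting to treat the finite symplectic and orthogonal groups.
\end{itemize}

\appendix
\section{Deferred proof}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Let $N=|\cA|$. Since $\cA$ is $s$-independent, there are $N$ monomials of degree at most $s$ whose evaluation matrix $E$, with rows indexed by $\cA$, is nonsingular. Its determinant is a nonzero integer of absolute value at most $N^NR^{sN}$.

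Let $p$ be a prime with $|\cA\bmod p|<N/(2t^m)$, and choose one point $a_0$ in each residue class that meets $\cA$. For a point $a_0+pv$ of that class, expand each monomial in powers of $pv$. Modulo $p^t$, only the terms of degree less than $t$ in $v$ remain, and there are at most $t^m$ of them. So modulo $p^t$, the rows belonging to one class are integer combinations of at most $t^m$ fixed integer vectors. It follows that $E=E_1+p^tE_2$, where $E_1$ and $E_2$ are integer matrices and $E_1$ has rank less than $N/2$.

Expand $\det E$ by multilinearity in the rows. Every nonzero term takes more than $N/2$ rows from $p^tE_2$, so the exponent of $p$ in $\det E$ exceeds $tN/2$. Summing over all such primes gives
\[
\frac{tN}2\sum_p\log p\le\log|\det E|\le N(\log N+s\log R).\qedhere
\]
\end{proof}

\end{document}
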